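\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Erf}{{\rm Erf}}
\newcommand{\sech}{{\rm sech}}
\newcommand{\order}{{\cal O}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{The recall threshold of asymmetrically extremely dilute neural networks without time translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the recall region of the asymmetrically extremely dilute attractor network with Langevin dynamics and sign gain function from its full two-time order parameter equations. Earlier phase boundaries for such models assume time translation invariance. Without this ansatz, we prove that recall solutions exist if and only if $(\pi T/2)^2+(\pi-2)\alpha<1$. On and beyond this line the overlap decays to zero from every non-zero initial value, and beyond it the decay is exponential, with an explicit bound on the rate. Inside the line we prove that every non-zero initial overlap leads to permanent recall if $\alpha\leq\frac12$, and under explicit conditions at higher load.
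\end{abstract}

\section{Introduction}

The first question about an attractor neural network \cite{Hopfield} is for which storage loads $\alpha$ and noise levels $T$ it can recall a pattern. With asymmetric extreme dilution this has a complete answer for binary neurons \cite{DGZ,Kree}, because the overlap obeys a closed scalar law. Graded response neurons in discrete time allow a similar reduction \cite{Mertens}. Continuous time is different. Hatchett and Coolen \cite{HC} showed that with Langevin dynamics the overlap $m(t)$ is coupled to the entire two-time correlation function $C(t,t')$. They imposed time translation invariance (TTI), and located the recall transition for the sign gain function both numerically and by an interpolation, which gave $T_c\approx\sqrt{1-\alpha}-1+2/\pi$.

Within TTI such equations have a first integral. It was found by Sompolinsky, Crisanti and Sommers \cite{SCS} for random couplings, and applied to the present network at $T=0$ by Tirozzi and Tsodyks \cite{TT} (see also \cite{PAB}). It has since been extended to white noise \cite{SGH} and to couplings with a low rank or non-zero mean \cite{MO,Martorell}. These methods give the line at which a stationary recall state bifurcates from the stationary paramagnet. They do not show that recall is impossible beyond that line. There is no free energy to appeal to, and recall could survive in a disconnected stationary state, or with a periodic or irregular overlap. The rigorous results for asymmetric networks that we know of concern finite times \cite{BAG,FT}, or long times at weak coupling or high temperature \cite{FTC,AB}.

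In this paper we remove the TTI ansatz for the sign gain function. We show that no solution of the two-time equations retains its overlap on or beyond the line
\be
T_c(\alpha)=\frac{2}{\pi}\sqrt{1-(\pi-2)\alpha},
\label{line}
\ee
whereas a recall solution exists at every point inside it. This covers the whole $(\alpha,T)$ plane, including the chaotic regime at $T=0$. The formula (\ref{line}) itself is a short application of \cite{SCS,TT,SGH}; the new result is that it governs the full dynamics. The proof changes the time variable so that the overlap equation becomes trivial, and then compares an arbitrary solution with the critical paramagnet by Jensen's inequality. The comparison is in the spirit of the geometric mean bounds for growth rates of positive linear systems \cite{Kingman,CGP}.

\section{Model definitions}

The network of \cite{HC} consists of $N$ neurons obeying
\be
\dot u_i=\sum_{j\neq i}J_{ij}\,g[u_j]-u_i+\eta_i,\qquad
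J_{ij}=\frac{c_{ij}}{c}\sum_{\mu=1}^{\alpha c}\xi_i^\mu\xi_j^\mu .
\ee
The $\eta_i$ are independent white noises of strength $2T\geq0$, the $\xi_i^\mu=\pm1$ are random, and $\alpha>0$. The $c_{ij}\in\{0,1\}$ are independent with mean $c/N$, where $1\ll c\ll N$. Initially $\xi_i^1u_i(0)=\pm1$ with probabilities $\frac12(1\pm m_0)$. For $N\to\infty$ and one condensed pattern, generating functional analysis gives the single spin problem \cite{HC}
\begin{eqnarray}
\dot u=-u+m(t)+\phi(t),\qquad
\langle\phi(t)\phi(t')\rangle=2T\delta(t-t')+\alpha C(t,t'),\label{single}\\
m(t)=\langle g[u(t)]\rangle,\qquad C(t,t')=\langle g[u(t)]g[u(t')]\rangle,\label{closure}
\end{eqnarray}
where $\phi$ is a zero mean Gaussian process independent of $u(0)$. These equations are our starting point, and our results apply to every continuous solution $(m,C)$ of them. We take $g[u]=\sgn[u]$ unless stated otherwise and, by symmetry, $0<m_0\leq1$.

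Integration gives $u(t)=u(0)e^{-t}+k(t)+Z(t)$, where $k(t)=\int_0^tds\,e^{s-t}m(s)$ and $Z$ is a zero mean Gaussian process with covariance $\Xi$. If the initial time is moved to $-\infty$, as in \cite{HC}, the term $u(0)e^{-t}$ disappears and
\begin{eqnarray}
k(t)=\int_{-\infty}^t\!ds\,e^{s-t}m(s),\nonumber\\
\Xi(t,t')=Te^{-|t-t'|}+\alpha\int_{-\infty}^t\!ds\int_{-\infty}^{t'}\!ds'\,e^{s-t+s'-t'}C(s,s').
\label{Xi}
\end{eqnarray}
We write $\kappa(t)=\Xi(t,t)\leq T+\alpha$. A solution on the whole time axis with $m\geq0$, $C\geq0$ and $\inf\kappa>0$ will be called \emph{eternal}. We will see that all long-time limits of the initial value problem are of this type. An eternal solution with $m\not\equiv0$ is a \emph{recall solution}.

Put $\vartheta=\pi T/2$. Each point of the phase diagram can be written uniquely as
\be
(\alpha,\vartheta)=\lambda(\alpha_0,\vartheta_0),\qquad\vartheta_0^2+(\pi-2)\alpha_0=1,\qquad\lambda>0,
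\label{scaling}
\ee
and the line (\ref{line}) is $\lambda=1$. We will prove the following.
\begin{enumerate}
\item A recall solution exists if and only if $\lambda<1$. It can then be chosen to obey TTI.
\item If $\lambda\geq1$, then $m(t)\to0$ for every $m_0$, and
\be
\limsup_{t\to\infty}t^{-1}\log m(t)\leq\lambda^{-1/2}-1.
\label{rate}
\ee
\item If $\lambda<1$, then $\liminf_{t\to\infty}m(t)>0$ for every $m_0$, provided that
\be
\alpha<\vartheta\qquad{\rm or}\qquad\alpha\int_0^1\!dv\,\arcsin(1-\vartheta v)<1-\vartheta .
\label{region}
\ee
This proviso always holds when $\alpha\leq\frac12$.
\end{enumerate}

\section{Properties of the single spin equation}

We will use the abbreviations
\be
h=\frac{k}{\sqrt\kappa},\quad
\rho(t,t')=\frac{\Xi(t,t')}{\sqrt{\kappa(t)\kappa(t')}},\quad
\chi=\sqrt{\frac{2}{\pi\kappa}},\quad
n(h)=\int_0^1\!dz\,e^{-h^2z^2/2},
\ee
and the elementary bounds $1-h^2/6\leq n(h)\leq1-h^2/6+h^4/40$. For standard Gaussian variables $z,z'$ with correlation $\rho$, let $\cC(\rho;h,h')=\langle\sgn[h+z]\,\sgn[h'+z']\rangle$. This function is non-decreasing in $\rho$, and $\cC(\rho;0,0)=\frac2\pi\arcsin\rho$. An eternal solution obeys $C(t,t')=\cC(\rho(t,t');h(t),h(t'))$ and
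\begin{eqnarray}
\dot k=m-k,\qquad m=\Erf[h/\sqrt2]=\chi\,n(h)\,k,\label{kdot}\\
\case12\dot\kappa=Y-\kappa,\qquad Y(t)=T+\alpha\int_{-\infty}^t\!ds\,e^{s-t}C(t,s).\label{kappadot}
\end{eqnarray}
By uniqueness for the differential equation (\ref{kdot}), either $k\equiv0$ or $k>0$ at all times.

\subsection{Long-time limits}\label{limits}

Consider the initial value problem. Given $u(0)=\pm1$, the mean of $\sgn[u(t)]$ is $m_\pm=\Erf[(k\pm e^{-t})/\sqrt{2\kappa}]$. Suppose that $m$ and $C$ are positive before some time $t_1$. Then $k>0$, $\kappa>0$ and $\Xi\geq0$ on $(0,t_1]$, so $m\geq\frac12(m_++m_-)>0$ there. Given $u(0)$, the signs at two times are non-negatively correlated, and their conditional means both increase with $u(0)$. Hence $C(t,t')\geq m(t)m(t')>0$ up to and including $t_1$. By continuity, $m$ and $C$ stay positive for ever.

Next, $\liminf\kappa>0$. This is clear for $T>0$. For $T=0$, put $v=1-e^{s-t}$ with $s<t$. The increment $u(t)-e^{s-t}u(s)$ has second moment at most $(1+\alpha)v^2$, and the density of $u(t)$ is at most $(2\pi\kappa(t))^{-1/2}$. Comparing both variables with $\sqrt{\kappa(t)}/8$ shows that $u(t)$ and $u(s)$ differ in sign with probability at most $\frac1{10}+64(1+\alpha)v^2/\kappa(t)$. So $C(t,s)\geq\frac12$ for $v\leq c_0\sqrt{\kappa(t)}$, with a small constant $c_0(\alpha)>0$. Equation (\ref{kappadot}), with lower limit $0$, then gives $d\sqrt\kappa/dt\geq\frac12\alpha c_0-\sqrt\kappa$ at large times, which proves the claim. It follows that, as $t\to\infty$,
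\be
(1-o(1))\,\chi\,n(h)\,k\leq m\leq\chi\,(k+e^{-t}).
\label{mbounds}
\ee

Finally, $k$ and $\Xi$ are bounded and uniformly Lipschitz, and $m$ and $C$ are continuous functions of them and of the initial term. By the Arzel\`a--Ascoli theorem, every sequence of time shifts $t_j\to\infty$ has a subsequence along which the solution converges, locally uniformly, to an eternal solution.

\subsection{Two Gaussian inequalities}

A non-zero overlap can lower the correlation if it differs at the two times. We need two bounds on this effect. For $0\leq\rho\leq1$ and $h,h'>0$,
\begin{eqnarray}
\cC(\rho;h,h')\geq\frac2\pi\arcsin\min\{\rho,\,\sech\log(h/h')\},\label{G1}\\
\cC(\rho;h,h')\geq\frac2\pi\arcsin\big(\rho\,e^{-\pi(h-h')^2/4}\big)\qquad{\rm if}\ |h-h'|\leq1.\label{G2}
\end{eqnarray}
By symmetry and continuity we may take $h\geq h'$ and $\rho<1$. Put $b=(h'-\rho h)/\sqrt{1-\rho^2}$ and $b'=(h-\rho h')/\sqrt{1-\rho^2}$. Then $h^2+b^2=h'^2+b'^2$, so $b'\geq|b|$. Conditioning on $z=-h$ or on $z'=-h'$ gives
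\be
(\partial_h\cC,\,\partial_{h'}\cC)=\frac2\pi e^{-(h^2+b^2)/2}\big(b\,s(b),\,b's(b')\big),
\label{gradient}
\ee
where $s(b)=\int_0^1dz\,e^{b^2(1-z^2)/2}$ increases with $|b|$.

For (\ref{G1}) it suffices to treat $\rho\leq\sech\log(h/h')=2hh'/(h^2+h'^2)$. In that case $hb+h'b'\geq0$, so (\ref{gradient}) gives $(h\partial_h+h'\partial_{h'})\cC\geq0$. Thus $\cC$ increases along the ray from the origin to $(h,h')$, which is (\ref{G1}).

Equation (\ref{gradient}) also gives $(\partial_h+\partial_{h'})\cC\geq0$. Hence, with $d=h-h'$,
\be
\cC(\rho;h,h')\geq\cC(\rho;d,0)=\big\langle 1_{|z|>d}\;e_\rho(|z|)\big\rangle,\qquad e_\rho(z)=\langle\sgn[z']\,|\,z\rangle .
\ee
On the positive axis $e_\rho$ is non-decreasing, with values in $[0,1]$. Choose $\varrho$ such that $\langle e_\varrho(|z|)\rangle=\frac2\pi\arcsin\varrho$ equals ${\rm Prob}(|z|>d)$. The product $[1_{|z|>d}-e_\varrho(|z|)][e_\rho(|z|)-e_\rho(d)]$ is non-negative. Averaging it gives $\cC(\rho;d,0)\geq\langle e_\varrho e_\rho\rangle=\frac2\pi\arcsin(\rho\varrho)$. With $y=d\sqrt{\pi/2}$ we have
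\be
\arccos\varrho=\int_0^y\!dz\,e^{-z^2/\pi}\leq\int_0^y\!\frac{z\,dz}{\sqrt{e^{z^2}-1}}=\arccos e^{-y^2/2},
\ee
because $(e^a-1)/a\leq e^{a/2+a^2/24}\leq e^{2a/\pi}$ for $0<a\leq3$. This proves (\ref{G2}).

\section{Special solutions}

\subsection{Closed equations for TTI states}

Consider a TTI solution with $C(\tau)\to q$, for the moment with any bounded gain function. Equation (\ref{Xi}) gives $\Xi''=\Xi-\alpha C$ for $\tau>0$, with $\Xi'(0^+)=-T$ and $\Xi(\infty)=\alpha q$. Let $\Phi'=g$, let $Dx$ be the standard Gaussian measure, and define
\be
H(\Xi)=\int\!Dx\Big\{\int\!Dy\,\Phi\big[m+x\sqrt\Xi+y\sqrt{\kappa-\Xi}\big]\Big\}^2 .
\ee
Gaussian integration by parts gives $C=H'(\Xi)$. Following \cite{SCS,TT,SGH}, we multiply the differential equation by $\Xi'$ and integrate:
\be
T^2=\kappa^2-\alpha^2q^2-2\alpha[H(\kappa)-H(\alpha q)].
\label{energy}
\ee
Together with $m=\int\!Dx\,g[m+x\sqrt\kappa]$ and $q=H'(\alpha q)$, this closes the statics on three scalars. So the non-persistent correlations retained in \cite{HC} can be eliminated after all. For $g=\sgn$ and $m=q=0$ we find $T^2=\kappa^2-2\alpha(1-2/\pi)\kappa$, whose positive root is
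\be
\kappa_\star=2\lambda/\pi .
\ee

\subsection{Stationary recall for $\lambda<1$}\label{stationary}

Let first $T>0$. Consider the closed convex set of continuous, even, positive definite functions $C(\tau)\in[0,1]$ that have $C(0)=1$ and are non-increasing for $\tau\geq0$. We use the topology of locally uniform convergence. For such a function, (\ref{Xi}) gives an even, positive definite and uniformly Lipschitz $\Xi$, with $T\leq\kappa\leq T+\alpha$. It is non-increasing for $\tau\geq0$, since convolution preserves symmetric unimodality.

Define $h\geq0$ by $n^2(h)=\min\{1,\pi\kappa/2\}$, so that $m=k=h\sqrt\kappa$ solves (\ref{kdot}). Put $f_h(\rho)=\cC(\rho;h,h)$. The map $C\mapsto f_h(\Xi/\kappa)$ is continuous and sends our set into a compact subset of itself. By the Schauder--Tychonoff theorem it has a fixed point, which is a TTI solution.

At this solution $\rho''=\rho-\beta f_h(\rho)$, with $\beta=\alpha/\kappa$. By Mehler's formula $f_h$ is a power series with non-negative coefficients, so it is convex on $[0,1]$. The limit $\rho_\infty=\alpha q/\kappa$ obeys
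\be
\rho_\infty=\beta f_h(\rho_\infty),\qquad\beta f_h'(\rho_\infty)\leq1 .
\label{plateau}
\ee
Indeed, if the inequality failed, $\rho''$ would be negative for $\rho>\rho_\infty$, and $\rho$ would cross its own limit.

Since $\rho f_0'(\rho)>f_0(\rho)$ for $\rho>0$, the case $h=0$ forces $q=0$ and hence $\kappa=\kappa_\star$. For $\lambda<1$ this contradicts the definition of $h$, because $\kappa_\star<2/\pi$. So $m>0$. The same argument with $h=0$ imposed throughout gives a paramagnetic TTI solution with $\kappa=\kappa_\star$, for any $\lambda$.

For $T=0$ and $\lambda<1$ we let $T\to0$ in the recall solutions. They have $\kappa\geq\alpha m^2$, so $h^2\leq1/\alpha$, and $\kappa=2n^2(h)/\pi$ stays away from zero. Suppose that $h\to0$ along a subsequence. Then $\kappa\to2/\pi$, while (\ref{plateau}) gives $q\to0$ and (\ref{energy}) gives $\kappa\to\kappa_\star<2/\pi$. This is impossible, so a locally uniform limit is a TTI solution with $m>0$. This proves the existence part of (i).

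\subsection{The critical correlation function}

Our reference will be the paramagnet at the critical point $(\alpha_0,\vartheta_0)$. Define the strictly decreasing function $\rho_0(\tau)=\sin\psi_0(\tau)$ by $\psi_0(0)=\pi/2$ and
\be
w=-\rho_0',\qquad w^2=\rho_0^2-2\alpha_0(\psi_0\sin\psi_0+\cos\psi_0-1).
\ee
With $z=\tan^2(\psi_0/2)$, this reads $w^2=\rho_0^2[1-\alpha_0P(z)]$, where
\be
P(z)=(1+z)\Big[\int_0^1\!\frac{2\,dy}{1+zy^2}-1\Big],\qquad
P''(z)=-4\int_0^1\!\frac{y^2(1-y^2)\,dy}{(1+zy^2)^3}.
\ee
We have $P(1)=\pi-2$, $P'(1)=0$, and $P''(z)\leq P''(1)=\pi/4-1$ on $[0,1]$. Since $\alpha_0P(1)\leq1$, Taylor's theorem gives
\be
\frac{w}{\rho_0}\geq\frac{1-z}{2}\sqrt{\frac{4-\pi}{2(\pi-2)}}\geq\frac{1-z}2\,\omega,\qquad\omega=0.613 .
\ee
So $\rho_0$ is well defined, also for $\vartheta_0=0$. The logarithmic derivative of $1-\cos\psi_0$ is $-2w/[(1-z)\rho_0]$, and $w\leq\rho_0$. Therefore
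\be
1-\cos\psi_0(\tau)\leq e^{-\omega\tau},\qquad\rho_0(\tau)\geq e^{-\tau}.
\label{profile}
\ee
Finally, $\rho_0''=\rho_0-\alpha_0\psi_0$ and $w(0)=\vartheta_0$. In integral form these become
\begin{eqnarray}
\rho_0(\tau)=e^{-\tau}+\alpha_0\int_0^\infty\!d\tau'\,K(\tau,\tau')\psi_0(\tau'),\label{D0}\\
1=\int_0^\infty\!d\tau\,e^{-\tau}[\vartheta_0+\alpha_0\psi_0(\tau)],\label{N0}
\end{eqnarray}
where $K(\tau,\tau')=\frac12(e^{-|\tau-\tau'|}-e^{-\tau-\tau'})$.

\section{Bounds for non-stationary recall states}

Suppose that a recall solution exists at some $\lambda\geq1$. In this section we show that its signal-to-noise ratio $h(t)$ is small and varies slowly. The next section derives a contradiction.

\subsection{The size of the signal}

Let $M=\Xi-Te^{-|t-t'|}$. Let $a>0$ be the least number for which the kernel $aM(t,t')-k(t)k(t')$ is positive semi-definite. It exists because $C-mm$ is a covariance. We can then write $u(t)=k(t)y/\sqrt a+\tilde u(t)$, where $y$ is Gaussian with mean $\sqrt a$ and unit variance, and $\tilde u$ is an independent zero mean Gaussian process.

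Let $X$ be any finite linear combination of the variables $\sgn[u(t)]$. Its conditional mean given $y$ is odd in $y$, so $\langle X\rangle=\langle X\tanh(y\sqrt a)\rangle$. This is the usual identity for a binary signal in Gaussian noise, used for example in \cite{DAM}. Jensen's inequality gives
\be
\langle\sech^2(y\sqrt a)\rangle=e^{-a/2}\int\!Dz\,\sech(z\sqrt a)\geq e^{-a}.
\ee
By Cauchy--Schwarz, $\langle X\rangle^2\leq(1-e^{-a})\langle X^2\rangle$. Thus $(1-e^{-a})C-mm$ is positive semi-definite, and by (\ref{Xi}) so is $(1-e^{-a})M/\alpha-kk$. Minimality of $a$ now gives $\alpha a\leq1-e^{-a}\leq2a/(2+a)$. Hence $\alpha<1$ and
\be
\kappa\geq T+\frac{\alpha k^2}{2(1-\alpha)} .
\ee
Let $\bar h=\sup h$. From (\ref{kdot}), $k\leq\sqrt{2/\pi}\,\bar h\,n(\bar h)$ at all times. Dividing the last inequality by $\kappa=k^2/h^2$ and letting $h$ approach $\bar h$, we find
\be
1\geq\frac{\vartheta}{n^2(\bar h)}+\frac{\alpha\bar h^2}{2(1-\alpha)} .
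\label{hbar}
\ee
In particular $\vartheta\leq1$.

If $\bar h^2\geq\frac12$, then $n(\bar h)\leq0.923$, and (\ref{hbar}) implies $1\geq1.17\,\vartheta_0+\alpha_0/[4(1-\alpha_0)]$. This is false for $\alpha_0\geq\frac45$. On the intervals $[0,\frac25]$, $[\frac25,\frac35]$ and $[\frac35,\frac45]$, the last term lies above its tangents $(9\alpha_0-1)/16$, $\alpha_0-\frac14$ and $(9\alpha_0-4)/4$, respectively. Since $\vartheta_0$ is concave in $\alpha_0$, it suffices to check the end points. There $\vartheta_0\geq1,\ 0.737,\ 0.561,\ 0.294$, and each of the resulting sums exceeds $1$. We conclude that
\be
h^2\leq\frac12,\qquad n(h)\geq\frac{11}{12},\qquad-\log n(h)\geq0.154\,h^2 .
\label{small}
\ee

\subsection{The rate of change of the signal}

Put $\Lambda=Y\sqrt{\pi/(2\kappa)}\geq0$. Equations (\ref{kdot},\ref{kappadot}) give
\be
\frac{d}{dt}\log h=\chi\,[n(h)-\Lambda].
\label{hdot}
\ee
The quantity $Y-T$ is the covariance of the coloured parts of $\phi(t)$ and $Z(t)$, whose variances are $\alpha$ and $\kappa-T$. So $Y\leq T+\sqrt{\alpha(\kappa-T)}\leq\sqrt{(T+\alpha)\kappa}$, that is,
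\be
\Lambda\leq\Lambda_+=\sqrt{\vartheta+\pi\alpha/2}.
\label{upper}
\ee
By (\ref{scaling}), $\Lambda_+^2/\lambda=\vartheta_0+\pi(1-\vartheta_0^2)/[2(\pi-2)]$, which lies in $[1,\frac{25}{16}]$. Since $\alpha,\vartheta\leq1$, we also have $\Lambda_+<\frac{11}6$.

For a lower bound on $\Lambda$, fix $t$ and put, for $s<t$,
\be
v=1-e^{s-t},\qquad\sigma^2=\frac{2Tv+\alpha v^2}{\kappa(t)},\qquad\delta=\log\frac{h(t)}{h(s)} .
\ee
The variance of $u(t)-e^{s-t}u(s)$ is at most $2Tv+\alpha v^2$, so $1-\rho^2(t,s)\leq\sigma^2$. Also
\[
\frac{d}{ds}\big(e^s\sqrt{\kappa}\big)=\frac{e^sY}{\sqrt\kappa}\leq e^s\sqrt{T+\alpha},
\]
which gives $(1-v)\sqrt{\kappa(s)}\geq\sqrt{\kappa(t)}-v\sqrt{T+\alpha}$. Suppose that $|n-\Lambda|\leq\epsilon\Lambda_+$ at all times. Integrating (\ref{hdot}), we obtain for $\sigma<1$
\be
|\delta|\leq\int_0^v\!\frac{\epsilon\sqrt{T+\alpha}\;dv'}{\sqrt{\kappa(t)}-v'\sqrt{T+\alpha}}\leq-\epsilon\log(1-\sigma).
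\ee
Hence $\tanh|\delta|\leq\gamma\sigma$, where we may take $\gamma=\frac54$ if $\epsilon=1$, and $\gamma=1$ if $\epsilon=\frac12$. Inequality (\ref{G1}) now gives $C(t,s)\geq\frac2\pi\arccos(\gamma\sigma)$ whenever $\gamma\sigma<1$.

Let $v_\varphi\in[0,1]$ solve $\gamma\sigma=\cos\varphi$, so that $T+\alpha v_\varphi=(T^2+\alpha\kappa\cos^2\!\varphi/\gamma^2)^{1/2}$. This expression is convex in $\cos\varphi$, so
\be
Y=T+\alpha\int_0^1\!dv\,C\geq\frac2\pi\int_0^{\pi/2}\!d\varphi\,(T+\alpha v_\varphi)\geq\sqrt{T^2+\frac{4\alpha\kappa}{\pi^2\gamma^2}} .
\ee
Using $\kappa\leq T+\alpha$ and $2/[\pi(\pi-2)]>0.557$, we arrive at
\be
\Lambda^2\geq\frac{\vartheta^2}{\Lambda_+^2}+\frac{2\alpha}{\pi\gamma^2}\geq\frac{16}{25}\vartheta_0^2+\frac{0.557}{\gamma^2}(1-\vartheta_0^2)\geq\frac{0.557}{\gamma^2}.
\ee
The value $\epsilon=1$ is always allowed, and it gives $\Lambda>\frac12$. Together with $n\geq\frac{11}{12}$ and $1\leq\Lambda_+<\frac{11}6$, this shows that $\epsilon=\frac12$ is allowed. Therefore
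\be
0.746\leq\Lambda\leq\frac54\sqrt\lambda .
\label{Lambda}
\ee

\section{The non-equilibrium phase transition}

\subsection{A change of time}

We keep the hypothetical recall solution of the previous section and use $x=t+\log k(t)$ as time. Its rate $dx/dt=\chi n(h)$ is bounded above and away from zero. From now on $h$ and $n=n(h)$ are regarded as functions of $x$, and $\ell=\log h$. Equation (\ref{hdot}) becomes $\ell'=1-\Lambda/n$. By (\ref{small},\ref{Lambda}),
\be
-\nu_-\leq\ell'\leq\nu_+,\qquad\nu_+=0.254,\qquad\nu_-=\frac{15}{11}\sqrt\lambda-1 .
\label{slow}
\ee
Put $F(x,y)=\pi C(x,y)/[2n(x)n(y)]$. If $s,t$ correspond to $x',x$, then
\be
\frac{e^{s-t}\,ds}{\sqrt{\kappa(t)}}=\sqrt{\frac\pi2}\;e^{x'-x}\,\frac{h(x)}{h(x')}\,\frac{dx'}{n(x')} .
\ee
In (\ref{Xi}) with $t>t'$, the thermal term and the region $s<t'$ add up to $e^{t'-t}\kappa(t')$. Thus, for $x>y$, equations (\ref{Xi}) and (\ref{kappadot}) give
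\begin{eqnarray}
\fl\rho(x,y)=e^{y-x}\frac{h(x)}{h(y)}+\alpha\int_y^x\!dx'\!\int_{-\infty}^y\!dy'\,e^{x'-x+y'-y}\,\frac{h(x)h(y)}{h(x')h(y')}\,F(x',y'),\label{D}\\
\fl1-\ell'(x)=\int_{-\infty}^x\!dy\,e^{y-x}\,\frac{h(x)}{h(y)}\Big[\frac{\vartheta}{n(x)n(y)}+\alpha F(x,y)\Big].\label{N}
\end{eqnarray}
All terms are non-negative. For constant $h$, $n=1$, $\lambda=1$ and $F=\psi_0(x-y)$, these equations reduce to (\ref{D0},\ref{N0}).

\subsection{Comparison with the critical paramagnet}\label{comparison}

Define
\be
\zeta(x,y)=\log\frac{\rho(x,y)}{\rho_0(x-y)},\qquad\eta(x,y)=\log\frac{\lambda F(x,y)}{\psi_0(x-y)} .
\ee
Both are $\order(1+x-y)$. This follows from (\ref{G2}), (\ref{profile}), (\ref{small}) and the bound $\rho\geq e^{-(1+\nu_-)(x-y)}$ given by the first term of (\ref{D}).

For positive terms $A_i$ and $\tilde A_i$ with sums $A$ and $\tilde A$, Jensen's inequality states that $A\log(\tilde A/A)\geq\sum_iA_i\log(\tilde A_i/A_i)$. We apply its integral form to (\ref{D}) and (\ref{N}), with the terms of (\ref{D0}) and (\ref{N0}) as the $A_i$. Using also $\log(1-\ell')\leq-\ell'$, we obtain
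\begin{eqnarray}
\fl\rho_0(x-y)\zeta(x,y)\geq e^{y-x}[\ell(x)-\ell(y)]+\alpha_0\int_y^x\!dx'\!\int_{-\infty}^y\!dy'\,e^{x'-x+y'-y}\psi_0(x'-y')\nonumber\\
\times[\eta(x',y')+\ell(x)-\ell(x')+\ell(y)-\ell(y')],\label{JD}\\
\fl-\ell'(x)\geq\int_{-\infty}^x\!dy\,e^{y-x}\Big\{\vartheta_0\log\frac{\lambda}{n(x)n(y)}+\alpha_0\psi_0(x-y)\eta(x,y)\nonumber\\
+[\vartheta_0+\alpha_0\psi_0(x-y)][\ell(x)-\ell(y)]\Big\}.\label{JN}
\end{eqnarray}
We integrate these inequalities over $x\in I=[x_1,x_2]$ at fixed lag $\tau=x-y$. Write $\bar\zeta(\tau)=\int_Idx\,\zeta(x,x-\tau)$, define $\bar\eta$ in the same way, and put
\be
\Delta\ell=\ell(x_2)-\ell(x_1),\qquad S=\int_I\!dx\,h^2,\qquad W=\int_I\!dx\,\log\frac{\lambda}{n^2} .
\ee
All error terms below are uniform in $I$. Shifting $I$ by $d\geq0$ changes $\bar\eta(\tau)$ by $\order(d(1+\tau))$, and $W$ by $\order(d)$. Since $\ell$ is Lipschitz, $\int_Idx\,[\ell(x)-\ell(x-d)]=d\,\Delta\ell+\order(d^2)$. Hence
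\begin{eqnarray}
\fl\rho_0(\tau)\bar\zeta(\tau)\geq\alpha_0\int_0^\infty\!d\tau'\,K(\tau,\tau')\psi_0(\tau')\bar\eta(\tau')+B_1(\tau)\Delta\ell-\order(1+\tau^2),\label{ID}\\
\fl0\geq\alpha_0\int_0^\infty\!d\tau\,e^{-\tau}\psi_0\bar\eta+\vartheta_0W+B_2\Delta\ell-\order(1).\label{IN}
\end{eqnarray}
Here $B_1(\tau)$ and $B_2$ are positive and independent of $I$, and $B_1=\order(1+\tau)$.

The weight $\mu(\tau)=-\alpha_0\psi_0'(\tau)$ is positive and integrable, with exponentially small tails. Differentiating $\rho_0''=\rho_0-\alpha_0\psi_0$ gives $w-w''=\mu$, so
\be
\int_0^\infty\!d\tau\,\mu(\tau)K(\tau,\tau')=w(\tau')-\vartheta_0e^{-\tau'} .
\ee
We integrate (\ref{ID}) against $\mu$ and add $\vartheta_0$ times (\ref{IN}). With a constant $B>0$, the result is
\be
\int_0^\infty\!d\tau\,\mu\rho_0\bar\zeta\geq\alpha_0\int_0^\infty\!d\tau\,w\psi_0\bar\eta+\vartheta_0^2W+B\Delta\ell-\order(1).
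\label{tested}
\ee

It remains to relate $\eta$ to $\zeta$. The function $L\mapsto\log\arcsin e^L$ is convex, because the Taylor coefficients of $\arcsin$ are non-negative. Its slope at $L=\log\rho_0$ is $\tan\psi_0/\psi_0$. Combining its tangent there with (\ref{G2}) gives
\be
\eta(x,y)\geq\log\frac{\lambda}{n(x)n(y)}+\frac{\tan\psi_0}{\psi_0}\Big\{\zeta(x,y)-\frac\pi4[h(x)-h(y)]^2\Big\}.
\label{tangent}
\ee
Now $\alpha_0w\tan\psi_0=\mu\rho_0=\alpha_0(\cos\psi_0)'$, so the unknown function $\bar\zeta$ cancels exactly when (\ref{tangent}) is inserted into (\ref{tested}). Moreover $\alpha_0\int d\tau\,w\psi_0=\alpha_0(\pi/2-1)=\frac12(1-\vartheta_0^2)$. We are left with an inequality for $h$ alone:
\be
B\Delta\ell+\frac{1+\vartheta_0^2}{2}W\leq\frac{\pi\alpha_0}4\int_0^\infty\!d\tau\,(\cos\psi_0)'\,V(\tau)+\order(1),
\label{master}
\ee
where $V(\tau)=\int_Idx\,[h(x)-h(x-\tau)]^2$. The term $W$ measures how far the parameters and the saturation of the gain function oppose recall. The term $V$ bounds what a time dependent overlap can gain.

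\subsection{Absence of recall for $\lambda\geq1$}

Put $R(\tau)=\int_Idx\,h(x)h(x-\tau)$, so that $V=2(S-R)+\order(\tau)$. Put also
\be
Q(\tau)=\int_I\!dx\,[h'(x)+\nu_-h(x)]\,h(x-\tau).
\ee
By (\ref{slow}) the square bracket is non-negative and $h'\leq\nu_+h$. Hence $Q'\geq-\nu_+Q$. Integration by parts gives $Q(0)=\nu_-S+\order(1)$ and $Q=R'+\nu_-R+\order(1)$. It follows that $R'+\nu_-R\geq\nu_-Se^{-\nu_+\tau}-\order(1)$, with $R(0)=S$. On integration,
\be
V(\tau)\leq2S\;{\rm Prob}(E\leq\tau)+\order(1+\tau),
\ee
where $E$ is the sum of two independent exponential variables with rates $\nu_+$ and $\nu_-$. By (\ref{profile}),
\be
\fl\int_0^\infty\!d\tau\,(\cos\psi_0)'\,{\rm Prob}(E\leq\tau)=\langle1-\cos\psi_0(E)\rangle\leq\frac{\nu_+}{\nu_++\omega}\,\frac{\nu_-}{\nu_-+\omega}.
\ee
Since $\alpha_0\leq1/(\pi-2)$, we have
\be
\frac{\pi\alpha_0}2\,\frac{\nu_+}{\nu_++\omega}\leq0.404,\qquad\frac{\nu_-}{\nu_-+\omega}\leq0.373+\frac12\log\lambda .
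\ee
The second bound holds at $\lambda=1$, where $\nu_-=\frac4{11}$. For larger $\lambda$, the derivative of its left side with respect to $\log\lambda$ is $\omega(1+\nu_-)/[2(\nu_-+\omega)^2]<\frac12$.

By (\ref{small}), $S\leq\frac12|I|$ and $\frac12W\geq\frac12|I|\log\lambda+0.154\,S$. The right side of (\ref{master}) is at most $0.151\,S+0.101\,|I|\log\lambda+\order(1)$. Therefore
\be
B\log\frac{h(x_2)}{h(x_1)}+0.003\int_{x_1}^{x_2}\!dx\,h^2\leq\order(1)\qquad{\rm for\ all\ }x_1<x_2 .
\label{final}
\ee
Fix $x_2$. Dropping the integral shows that $h(x_1)$ stays away from zero as $x_1\to-\infty$. The integral then diverges, while the logarithm is bounded below because $h\leq1$. This contradicts (\ref{final}).

So there is no recall solution for $\lambda\geq1$, which completes the proof of (i). By section \ref{limits}, every long-time limit of the initial value problem then has $m\equiv0$. Hence $m(t)\to0$.

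\subsection{The rate of forgetting}

The same comparison applies to an eternal solution with $m\equiv0$. Dividing $\Xi$ by $\lambda$ gives a solution at $(\alpha_0,\vartheta_0)$. For this solution, define an auxiliary $k>0$ by $\dot k=(\chi-1)k$, and define $h$ and $x$ from it as before. Equations (\ref{D},\ref{N}) hold with $n=1$ and $F=\arcsin\rho$, and $\ell'=1-\Lambda$ is bounded by (\ref{upper}). Inequality (\ref{tangent}) holds without the term $[h(x)-h(y)]^2$. Section \ref{comparison} therefore gives $B\Delta\ell\leq\order(1)$. In the original variables,
\be
\int_{t_1}^{t_2}\!dt\,\big[\sqrt\lambda\,\chi(t)-1\big]\leq{\rm const}\qquad{\rm for\ all\ }t_1<t_2,
\label{susceptibility}
\ee
where the constant depends only on $\alpha$, $T$ and a lower bound for $\kappa$. Thus no such solution has a larger mean susceptibility than the stationary paramagnet, for which $\chi=\lambda^{-1/2}$.

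For $\lambda\geq1$, all long-time limits of the initial value problem obey (\ref{susceptibility}) with a common constant. By compactness, applied on windows of arbitrarily large fixed length, $\limsup t^{-1}\int_1^tds\,\chi\leq\lambda^{-1/2}$. By (\ref{mbounds}), the logarithmic derivative of $k+e^{-t}$ is at most $\chi-1$, and $m\leq\chi(k+e^{-t})$. This proves (\ref{rate}), and with it (ii).

\subsection{Recall from any non-zero initial overlap}

Suppose that all eternal solutions with $m\equiv0$ obey
\be
\kappa\leq\kappa_1<2/\pi .
\label{criterion}
\ee
Then $\liminf m>0$. To see this, assume that $\liminf k=0$. There are times $t_j\to\infty$ with $k(t_j)\to0$ and $\dot k(t_j)\leq0$. Any limit along these times has $k(0)=0$, and so $m\equiv0$. Hence $\liminf\chi(t_j)>1$, and (\ref{mbounds}) gives $\dot k(t_j)>0$ for large $j$. This contradiction shows that $\liminf k>0$, and (\ref{mbounds}) then gives $\liminf m>0$. We now verify (\ref{criterion}) for $\lambda<1$ under each of the conditions (\ref{region}).

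\medskip\noindent{\em The second condition.} At $T=0$ it reads $\alpha<2/\pi$, and $\kappa\leq\alpha$ suffices. For $T>0$, let $\bar\kappa=\sup\kappa$ and $v=1-e^{s-t}$. The thermal part of $\Xi$ contributes at least $2Tv/\bar\kappa$ to the variance of $u(t)/\sqrt{\kappa(t)}-u(s)/\sqrt{\kappa(s)}$. Hence $\rho(t,s)\leq1-Tv/\bar\kappa$. Since $\bar\kappa\leq\sup Y$ by (\ref{kappadot}), we find
\be
1\leq\frac T{\bar\kappa}+\frac\alpha\vartheta\int_{1-T/\bar\kappa}^1\!d\rho\,\arcsin\rho .
\ee
The right side is continuous and decreasing in $\bar\kappa$. The second condition in (\ref{region}) says that it is less than $1$ at $\bar\kappa=2/\pi$. This gives (\ref{criterion}).

\medskip\noindent{\em The first condition.} We show that for $\alpha<\vartheta$ there is only one eternal solution with $m\equiv0$. By section \ref{stationary} it then has $\kappa=\kappa_\star=2\lambda/\pi$, which gives (\ref{criterion}).

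Take two such solutions, interpolate linearly between their correlation functions, and let $\delta C$ be their difference. Measure $\Xi$ in units of $T$, so that $1\leq\kappa\leq1+\pi/2$ along the interpolation. For $s<t$, put
\[
\varepsilon=e^{s-t}=1-v,\quad b=\frac{\Xi(t,s)}{\kappa(s)},\quad b'=\frac{\Xi(t,s)}{\kappa(t)},\quad D=\kappa(s)\kappa(t)-\Xi^2(t,s).
\]
Since $C\geq0$, we have $b\geq\varepsilon$ and $0\leq\varepsilon b'\leq1$. Split each integral in (\ref{Xi}) at time $s$. The variations of $\kappa(s)$, $\Xi(t,s)$ and $\kappa(t)$ are then $\alpha/T$ times $c_1$, $\varepsilon c_1+vc_2$ and $\varepsilon^2c_1+2\varepsilon vc_2+v^2c_3$, respectively, where each $c_i$ is an average of $\delta C$. Therefore
\begin{eqnarray}
\Big|\delta\Big(\frac2\pi\arcsin\rho\Big)\Big|\leq\frac\alpha\vartheta\,\frac{A}{\sqrt D}\,\sup|\delta C|,\nonumber\\
A=\big|\varepsilon-\case12(b+\varepsilon^2b')\big|+v(1-\varepsilon b')+\case12v^2b' .
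\end{eqnarray}
Uniqueness follows once we show that $A\leq\sqrt D$. We use the fact that the $2\times2$ covariance matrix $\hat\Xi$ of $(u(s),u(t))$ dominates its thermal part $\hat\Xi_0$, which has diagonal entries $1$ and off-diagonal entries $\varepsilon$.

Suppose first that $b+\varepsilon^2b'\geq2\varepsilon$. With $j=1-2\varepsilon$ we have $A=j+\frac12(b+j^2b')$. Put $y=\kappa(s)^{-1/2}$, $y'=j\kappa(t)^{-1/2}$ and ${\bf j}=(1,-j)$. Then
\be
\fl\frac A{\sqrt D}=\frac{2yy'+\rho(y^2+y'^2)}{2\sqrt{1-\rho^2}}\leq\frac{y^2+y'^2+2\rho yy'}{2(1-\rho^2)}=\frac12\,{\bf j}\cdot\hat\Xi^{-1}{\bf j}\leq\frac12\,{\bf j}\cdot\hat\Xi_0^{-1}{\bf j}=\frac1{1+\varepsilon}.
\ee

Otherwise $b<2\varepsilon$ and $A=1-\frac12b+b'(v^2-\frac12)$. If $v^2\leq\frac12$, we use
\[
A\leq v(1+\varepsilon v)+(b'-\varepsilon)(v^2-\case12),\qquad D\geq v(1+\varepsilon)+(b'-\varepsilon)^2 .
\]
The second bound holds because $D/\kappa(t)$ is the variance of $u(s)-b'u(t)$. Cauchy--Schwarz now gives $A^2/D\leq v(1+\varepsilon v)+(\frac12-v^2)^2\leq v+\frac14<1$.

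If $v^2>\frac12$, we use $b'\leq b\kappa(s)$ and $v^2\leq1-\varepsilon$. These give
\be
A\leq1-b(1-v^2)+b(v^2-\case12)(\kappa(s)-1)\leq1-\varepsilon^2+\case18(\kappa(s)-1).
\ee
In this case $\sqrt{1-\varepsilon^2}>0.95$, and $\kappa(s)\leq4$. Hence
\[
\sqrt D\geq\sqrt{\kappa(s)(1-\varepsilon^2)}\geq1-\varepsilon^2+0.3(\kappa(s)-1)\geq A,
\]
which completes the proof of uniqueness.

\medskip
Finally, let $\alpha\leq\frac12$. If $\vartheta>\frac12$, the first condition in (\ref{region}) holds. If $\vartheta\leq\frac12$, the bound $\arcsin(1-z)\leq\pi/2-\sqrt{2z}$ reduces the second condition to $2\vartheta-\frac23\sqrt{2\vartheta}<2-\pi/2$. The left side is convex in $\vartheta$ and equals $0$ and $\frac13$ at the end points, so the inequality is true. This completes the proof of (iii).

\section{Discussion}

We have shown that the line (\ref{line}) is the exact boundary for the existence of recall in the two-time theory of the asymmetrically extremely dilute network with sign gain function. Beyond it there are no disconnected, periodic or irregular recall states that the TTI ansatz could have missed. The storage capacity over all solutions is $1/(\pi-2)\approx0.876$. The value $0.868$, obtained in \cite{HC} by interpolation and stated there to be exact, is slightly too small.

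For $\alpha\leq\frac12$ the fate of every non-zero initial overlap is now known at every temperature: it persists if $T<T_c(\alpha)$ and is lost otherwise. The same holds throughout the sector $\alpha<\pi T/2$, which contains the transition line up to $\alpha\approx0.58$. In the non-recall part of this sector, uniqueness of the eternal solution also proves convergence to the TTI paramagnet. By (\ref{mbounds}), the bound (\ref{rate}) is then an equality.

Our results stop short of a complete description in two respects. First, in the part of the recall region where both conditions (\ref{region}) fail, we have shown that a stationary recall state exists, but not that it is reached from the initial states considered here. At $T=0$ this is the range $2/\pi\leq\alpha<1/(\pi-2)$. Second, where the overlap persists, we have not shown that it converges to a constant.

All statements concern the order parameter equations (\ref{single},\ref{closure}), in which one pattern is condensed and $N\to\infty$ is taken before $t\to\infty$. The comparison argument uses the scale invariance of the sign function and the absence of a retarded self-interaction. Smooth gain functions and partially symmetric dilution will need further ideas.

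\end{document}
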